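\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{Logarithmic growth of the conductance in the two-dimensional hierarchical Lorentz mirror model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $X_n$ of rays that cross a block of length $2^n$ in the hierarchical Lorentz mirror model of Lefevere and Tasaki. Our main interest is the marginal dimension $d=2$, where $\E X_n$ was conjectured to grow like $n/12$ but was not known to be unbounded. For every initial width we prove that $\E X_n=\frac{n}{12}+\frac{7}{36}\log n+C+o(1)$ and $\Var X_n=\frac23\E X_n-\frac{7}{270}+o(1)$. We also prove a large deviation principle and show that the probability of no crossing is $\exp\{-\pi^2n/96+o(n)\}$. In every dimension $d\geq2$ we prove a central limit theorem and show that the ratio of each cumulant to the mean converges to the value predicted by the nonlinear sigma model. The main step is a comparison principle for the generating functions, together with an explicit family of supersolutions.
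\end{abstract}

\section{Introduction}

\subsection{Preliminary discussion}

In the \textit{Lorentz mirror model}~\cite{RC} the edges meeting at each vertex of $\mathbb{Z}^d$ are paired at random, and a ray that enters a vertex along one edge leaves along its partner. The motion is deterministic once the medium has been sampled. The \textit{conductance} of a box of side $L$ is the number of rays joining two opposite faces, and normal transport corresponds to a mean conductance of order $L^{d-2}$~\cite{CL}. For rigorous results on the lattice model see, for instance,~\cite{KS,EGH}. Physicists place the planar model in the Goldstone phase of a nonlinear sigma model~\cite{JRS}. On this basis Nahum, Serna, Somoza and Ortu\~no~\cite{NSSO} predicted that the mean conductance in $d=2$ grows like $\log L$, and that the higher cumulants are asymptotically universal multiples of the mean, the first two ratios being $2/3$ and $4/15$.

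Lefevere and Tasaki~\cite{LT} introduced a hierarchical version of the model in which the conductance obeys an exact recursion in distribution. They obtained bounds of order $L^{d-2}$ on its mean for $d\geq3$. From a Gaussian approximation and numerics they predicted the variance-to-mean ratio $2/3$ for all $d\geq 2$, and a mean asymptotic to $\frac1{12}\log_2L$ for $d=2$. They posed the $2/3$ law and the control of the marginal dimension as open problems. Lefevere and Madrid~\cite{LM} have recently proved the $2/3$ law and a large deviation principle for $d\geq3$. They leave open the central limit theorem, the cumulants of order three and higher, and the case $d=2$, for which the known estimate on the mean is the upper bound of order $\log L$ from~\cite{LT}. This article settles these three questions. All of our results concern the hierarchical model.

\subsection{The model and main results}

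Fix a dimension $d\geq2$ and a positive even integer $A$, and set $q:=2^{d-1}$. A block of generation $n$ has length $L=2^n$ and has $Aq^n$ external edges on each of its left and right sides. The blocks are built as follows:
\begin{itemize}
\item A block of generation $0$ consists of $A$ parallel wires running from left to right.
\item For a block of generation $n+1$, take $2q$ independent blocks of generation $n$, placing $q$ of them in parallel on the left and $q$ on the right. Then join all the edges at the interface by a uniformly random perfect matching.
\end{itemize}
Let $X_n$ be the number of paths that connect the two sides of a block of generation $n$. It is an even integer, and we write $\mu_n:=\E X_n$ and $v_n:=\Var X_n$.

For nonnegative integers $a,b$ with even sum, let $\Gamma_{a,b}$ be the number of left--right pairs in a uniform perfect matching of $a$ left points and $b$ right points. For $0\leq\ell\leq\min(a,b)$ with the parity of $a$,
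\begin{equation}\label{Kernel}
\PP(\Gamma_{a,b}=\ell)\,=\,\frac{a!\,b!}{(a+b-1)!!\,(a-\ell)!!\,(b-\ell)!!\,\ell!}\,.
\end{equation}
The interface matching induces a uniform matching of the endpoints of the crossing paths. This gives the recursion of~\cite{LT}, which is all that we use about the model:
\begin{equation}\label{Rec}
X_0=A\,,\qquad X_{n+1}\,\stackrel{d}{=}\,\Gamma_{a,b}\quad\text{with}\quad a=\sum_{i=1}^{q}X_n^{(i)}\,,\quad b=\sum_{i=q+1}^{2q}X_n^{(i)}\,.
\end{equation}
Here the $X^{(i)}_n$ are independent copies of $X_n$, and the matching is uniform given $a$ and $b$. Throughout we write $S:=a+b$ and $D:=a-b$.

Our main result confirms the predictions of~\cite{LT} in the marginal dimension and identifies the next terms.

\begin{theorem}[Logarithmic growth]\label{ThmMain}
Let $d=2$. For every positive even $A$ there is a constant $C_A$ such that, as $n\to\infty$,
\[
\mu_n\,=\,\frac{n}{12}+\frac{7}{36}\log n+C_A+O\Big(\frac{\log n}{n}\Big)\qquad\text{and}\qquad v_n\,=\,\frac23\mu_n-\frac{7}{270}+O\Big(\frac1n\Big)\,.
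\]
\end{theorem}

Since $n=\log_2L$, the second term of $\mu_n$ is of order $\log\log L$. It is the hierarchical counterpart of the two-loop term in the sigma model flow~\cite[Eq.~(23)]{NSSO}. The fluctuations are governed by the following function, which appears in~\cite{NSSO,LM}.

\begin{definition}
Define the real analytic function $\Lambda:\R\to\R$ by
\[
\Lambda(t)\,:=\,\begin{cases}-\frac12\big(\arccos e^t\big)^2\,,& t\leq0\,,\\[1mm] \ \ \frac12\big(\operatorname{arcosh}e^t\big)^2\,,& t\geq0\,,\end{cases}
\]
and let $c_r:=\Lambda^{(r)}(0)$. The first values are $c_1=1$, $c_2=\frac23$, $c_3=\frac4{15}$, $c_4=-\frac8{105}$.
\end{definition}

\begin{theorem}[Cumulants and central limit theorem]\label{ThmCLT}
Let $d\geq2$, let $A$ be positive and even, and let $\kappa_r(n)$ be the $r^{th}$ cumulant of $X_n$.
\begin{enumerate}[(i)]
\item For every $r\geq1$ we have $\kappa_r(n)/\mu_n\to c_r$. If $d=2$, then $\kappa_r(n)=c_r\mu_n+O(1)$.
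\item As $n\to\infty$,
\[
\frac{X_n-\mu_n}{\sqrt{\mu_n}}\quad\stackrel{\mathcal L}{\Longrightarrow}\quad\mathcal N\Big(0,\frac23\Big)\,.
\]
\end{enumerate}
\end{theorem}

In $d=2$ the two theorems show that $(X_n-n/12)/\sqrt n$ converges in law to $\mathcal N(0,1/18)$. The last theorem is the two-dimensional counterpart of~\cite[Theorems 6.3 and 6.4]{LM}.

\begin{theorem}[Large deviations]\label{ThmLD}
Let $d=2$ and let $A$ be positive and even. For every $t\in\R$,
\[
\lim_{n\to\infty}\frac1n\log\E\big[e^{tX_n}\big]=\frac{\Lambda(t)}{12}\,,\qquad\text{and}\qquad\lim_{n\to\infty}\frac1n\log\PP(X_n=0)=-\frac{\pi^2}{96}\,.
\]
In particular $X_n/n$ satisfies a large deviation principle at speed $n$ whose rate function is the Legendre transform of $\Lambda/12$.
\end{theorem}

Thus a planar block is insulating with probability $L^{-\pi^2/(96\log2)+o(1)}$.

The main difficulty in $d=2$ is to show that $\mu_n$ diverges at all. An expansion at large conductance cannot decide this, because the recursion also has an insulating phase. Indeed, $\E\Gamma_{a,b}=ab/(S-1)\leq ab/3$ for even $a,b$, so $\mu_{n+1}\leq\frac43\mu_n^2$, and any random initial count with mean below $3/4$ is driven to zero. We must show that even $A=2$ escapes, although the drift per generation is only about $1/12$. We do this by proving that~\eqref{Rec} preserves the pointwise order of generating functions, and then constructing explicit supersolutions.

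Section~\ref{SecGrowth} contains this argument. In Section~\ref{SecLimit} we prove Theorem~\ref{ThmCLT}, starting from an exponential moment bound of~\cite{LM}. The cumulant asymptotics are then used in Section~\ref{SecVariance} to prove Theorem~\ref{ThmMain}, and Section~\ref{SecLD} contains the proof of Theorem~\ref{ThmLD}. Implicit constants may depend on $d$, on $A$ and on the order of a moment, but never on $n$.

\section{Growth of the conductance}\label{SecGrowth}

The goal of this section is a linear lower bound on $\mu_n$, stated in Corollary~\ref{CorGrowth}. Define the generating functions $F_n(x):=\E[x^{X_n}]$ and $K_{a,b}(x):=\E[x^{\Gamma_{a,b}}]$. If $\xi_1,\xi_2$ are jointly Gaussian standard variables with correlation $x\in[-1,1]$, then Wick's formula gives
\begin{equation}\label{Wick}
K_{a,b}(x)\,=\,\frac{\E\big[\xi_1^a\xi_2^b\big]}{(S-1)!!}\,.
\end{equation}

\subsection{A comparison principle}

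\begin{definition}
For even functions $f,g\in C^2[-1,1]$ define
\begin{equation}\label{Star}
(f*g)(x)\,:=\,f(1)g(x)+\frac{1-x^2}{\pi}\int_0^1\!\!\int_0^\pi f(y)\,g''\Big(xy+\sqrt{(1-x^2)(1-y^2)}\cos\phi\Big)\sin^2\phi\,d\phi\,dy\,.
\end{equation}
Let $\mathcal C$ be the set of even convex functions $f\in C^2[-1,1]$ with $f(1)=1$.
\end{definition}

\begin{lemma}\label{LemStar}
The bilinear operation $*$ has the following properties.
\begin{enumerate}[(i)]
\item For even $a,b\geq0$ we have $x^a*x^b=K_{a,b}$. Consequently $*$ is commutative and
\[F_{n+1}=F_n^q*F_n^q\,.\]
\item If $\sigma$ is the uniform probability measure on the unit sphere $\mathbb S^2\subset\R^3$, then for $w_1,w_2\in\mathbb S^2$
\[
(f*g)'(w_1\cdot w_2)\,=\,\int f'(w_1\cdot w)\,g'(w_2\cdot w)\,\sigma(dw)\,.
\]
\item If $f,g\in\mathcal C$ and $f\leq g$ on $[0,1]$, then $f*f\leq g*g$ on $[0,1]$.
\end{enumerate}
\end{lemma}

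\begin{proof}
(i) Take $f=x^a$ and $g=x^b$, and expand $g''$ around $xy$. Odd powers of $\cos\phi$ integrate to zero, and for $1\leq k\leq b/2$
\[
\frac1\pi\int_0^\pi\cos^{2k-2}\phi\,\sin^2\phi\,d\phi=\frac{(2k-3)!!}{(2k)!!}\,,\qquad\int_0^1y^{S-2k}(1-y^2)^{k-1}dy=\frac{(2k-2)!!\,(S-2k-1)!!}{(S-1)!!}\,.
\]
With $f(1)g(x)$ supplying the term $k=0$, we get
\[
x^a*x^b\,=\,\sum_{k=0}^{b/2}\binom{b}{2k}(2k-1)!!\;x^{b-2k}(1-x^2)^k\,\frac{(S-2k-1)!!}{(S-1)!!}\,.
\]
The same sum results from~\eqref{Wick} on writing $\xi_2=x\xi_1+\sqrt{1-x^2}\,\xi$ with $\xi$ an independent standard Gaussian. Since $K_{a,b}=K_{b,a}$, the operation is commutative on even polynomials, and hence in general by approximation in $C^2$. The formula for $F_{n+1}$ is~\eqref{Rec}.

\medskip\noindent
(ii) By the same approximation it is enough to treat $f=x^a$ and $g=x^b$ with $a,b\geq2$. Marking one left--right pair in Wick's formula gives $K_{a,b}'(x)=ab\,\E[\xi_1^{a-1}\xi_2^{b-1}]/(S-1)!!$. Now take $\xi_i=w_i\cdot\Xi$ for a standard Gaussian vector $\Xi$ in $\R^3$, and use that $\E|\Xi|^{S-2}=(S-1)!!$.

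\medskip\noindent
(iii) The kernel in~\eqref{Star} is nonnegative when the second argument is convex. Therefore $f*f\leq g*f=f*g\leq g*g$.
\end{proof}

\begin{remark}
By (i) and (ii), one generation consists of taking a power and then a convolution. This is the form of the Migdal--Kadanoff recursion~\cite{Migdal,Kadanoff}, in keeping with the sigma model picture of~\cite{JRS,NSSO}.
\end{remark}

\subsection{A family of supersolutions}

We use the variable $u:=(1+x)/2$. For real $\nu\geq9$ define
\[
B_\nu(x)\,:=\,u^\nu+(1-u)^\nu\qquad\text{and}\qquad G_\nu\,:=\,\delta+(1-\delta)B_\nu\,,\quad\text{where}\quad\delta:=\frac1{5\nu}\,.
\]
Both functions belong to $\mathcal C$. For integer $\nu$, the function $B_\nu$ generates a symmetric binomial variable conditioned to be even, and $G_\nu$ adds a small atom at zero.

\begin{lemma}\label{LemH}
We have $(B_\nu*B_\nu)(x)=h(u)+h(1-u)$, where $h$ is a power series on $[0,1]$ with nonnegative coefficients and $h(0)=0$. Moreover,
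\begin{equation}\label{HBound}
h(u)\,\leq\,U(u)\,:=\,u^{1/4}\Big(\frac{1+\sqrt u}{2}\Big)^{2\nu}\qquad\text{for }0\leq u\leq1\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha:=\nu-1$. We first recall that, for $u=(1+w_1\cdot w_2)/2$,
\begin{equation}\label{Sphere}
J(u)\,:=\,\int\Big(\frac{1+w_1\cdot w}2\Big)^\alpha\Big(\frac{1+w_2\cdot w}2\Big)^\alpha\sigma(dw)\,=\,\frac{\Gamma(\nu)^2}{\Gamma(2\nu)}\sum_{k\geq0}\binom\alpha k^2u^k\,.
\end{equation}
To see this, let $\Xi$ be a standard complex Gaussian vector in $\mathbb C^2$, and let $\zeta_1,\zeta_2$ be its components along unit vectors that the Hopf map sends to $w_1,w_2$. Then $|\E\zeta_1\bar\zeta_2|^2=u$, and $|\zeta_i|^2=|\Xi|^2(1+w_i\cdot w)/2$ with $w$ uniform on $\mathbb S^2$ and independent of $|\Xi|$. Hence $\E|\zeta_1\zeta_2|^{2\alpha}=\Gamma(2\nu)J(u)$. On the other hand, the Laguerre polynomials satisfy $t^\alpha=\Gamma(\nu)\sum_k(-1)^k\binom\alpha kL_k(t)$ in $L^2(e^{-t}dt)$ and $\E[L_j(|\zeta_1|^2)L_k(|\zeta_2|^2)]=\mathbf 1_{\{j=k\}}u^k$. This proves~\eqref{Sphere}.

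Define $h(u):=\nu^2\int_0^uJ$. Gauss's formula for ${}_2F_1(1-\nu,1-\nu;2;1)$ gives $h(1)=1$. Since $B_\nu'=\frac\nu2\big(u^\alpha-(1-u)^\alpha\big)$, part (ii) of Lemma~\ref{LemStar} gives $(B_\nu*B_\nu)'=\frac{\nu^2}2\big(J(u)-J(1-u)\big)$. This is the $x$-derivative of $h(u)+h(1-u)$, and the two functions agree at $x=1$.

The coefficients of $h$ satisfy $k(k+1)h_{k+1}=(\nu-k)^2h_k$. Therefore $\mathcal Lh=0$ on $(0,1)$, where
\[
\mathcal L\,:=\,u(1-u)\partial_u^2+(2\nu-1)u\,\partial_u-\nu^2\,.
\]
In the variable $s=\sqrt u$ we have $4\mathcal L=(1-s^2)(\partial_s^2-s^{-1}\partial_s)+(4\nu-2)s\partial_s-4\nu^2$, so
\[
\frac{4\mathcal LU}{U}=(1-s^2)\Big(\frac{2\nu(2\nu-1)}{(1+s)^2}-\frac3{4s^2}\Big)+(2\nu-1)\Big(1+\frac{4\nu s}{1+s}\Big)-4\nu^2=-1-\frac{3(1-s^2)}{4s^2}\,.
\]
Thus $\mathcal L(h-U)>0$ on $(0,1)$, and $h-U$ cannot have a positive interior maximum. Since $h-U$ vanishes at both endpoints, \eqref{HBound} follows.
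\end{proof}

The next lemma is the key estimate. Its proof uses only the values of a few explicit elementary expressions.

\begin{lemma}\label{LemSuper}
For every real $\nu\geq9$ we have $(G_\nu*G_\nu)^2\leq G_{\nu+1/1000}$ on $[0,1]$.
\end{lemma}

\begin{proof}
Both sides equal $1$ at $x=1$, so let $u\in[\frac12,1)$. Define $z:=u^{\nu/2}$ and $\tau:=-\log z$. The lemma follows from two inequalities:
\begin{enumerate}[I)]
\item $G_{\nu+1/1000}\,\geq\,G_\nu-0.003\,(1-z)/\nu$,
\item $(G_\nu*G_\nu)^2\,\leq\,G_\nu-0.003\,(1-z)/\nu$.
\end{enumerate}

For (I), we use $\tau z\leq1-z$ and $1-u\leq\min(\frac12,1-z)$ to get
\[
|\partial_\nu G_\nu|\,\leq\,\frac{1-z^2}{5\nu^2}+\frac{2\tau z^2}{\nu}+(1-u)^{\nu-1}\,\leq\,\Big(\frac2{45}+2+\nu2^{2-\nu}\Big)\frac{1-z}\nu\,\leq\,3\,\frac{1-u^{\nu/2}}\nu\,.
\]
The right side decreases with $\nu$, so (I) follows by integration.

For (II), define
\[
P\,:=\,\nu(1-\delta)^2\,\frac{h(u)-z}{1-z}\,,\qquad Q\,:=\,\nu\,\frac{h(1-u)}{1-z}\,,\qquad V\,:=\,\frac25+P+Q\,.
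\]
Since $f*1=f(1)$ and $1-(1-\delta)^2\leq\frac2{5\nu}$, Lemma~\ref{LemH} gives
\[
0\,\leq\,G_\nu*G_\nu\,=\,1-(1-\delta)^2+(1-\delta)^2\big(h(u)+h(1-u)\big)\,\leq\,z+\frac{1-z}\nu V\,.
\]
Also $G_\nu\geq z^2+\frac{1-z^2}{5\nu}$. Thus (II) is immediate where $V\leq0$. Where $V>0$, squaring shows that it is enough to prove
\begin{equation}\label{Goal}
R\,:=\,\frac{3z-1}5+2zP+2zQ+\frac{(1-z)V^2}9\,\leq\,-0.003\,.
\end{equation}

\medskip\noindent\textit{Bounds on $P$.} By~\eqref{HBound},
\[
h(u)\,\leq\,z\,e^{-\tau/(2\nu)}\cosh^{2\nu}\Big(\frac\tau{2\nu}\Big)\,\leq\,ze^y\qquad\text{for}\qquad y:=\frac{\tau(\tau-2)}{4\nu}\,.
\]
Suppose that $\tau\leq2$. Then $-\frac1{36}\leq y\leq0$, so $e^y-1\leq\frac{71}{72}y$. Since $\frac{71}{72}\big(\frac{44}{45}\big)^2>0.94$ and $\tau\geq\frac{2(1-z)}{1+z}$,
\begin{equation}\label{PLarge}
P\,\leq\,-0.94\,\frac{z\tau(2-\tau)}{4(1-z)}\,\leq\,-0.47\,\frac{z(2-\tau)}{1+z}\,\leq\,0\qquad\text{for }z\geq e^{-2}\,.
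\end{equation}
Suppose instead that $s:=\tau-2\geq0$. Since $u\geq\frac12$, we have $\tau\leq\frac\nu2\log2$ and hence $y\leq s/10$. Using $e^y-1\leq ye^y$, together with $s^2e^{-0.9s}\leq0.67$ and $2se^{-0.9s}\leq0.82$, we obtain
\begin{equation}\label{PSmall}
P\,\leq\,\frac{(s^2+2s)e^{-0.9s}}{4(e^2-1)}\,\leq\,0.06\qquad\text{for }z\leq e^{-2}\,.
\end{equation}

\medskip\noindent\textit{Bounds on $Q$.} Put $r:=\sqrt{1-u}\leq2^{-1/2}$. By~\eqref{HBound} we have $z^jh(1-u)\leq2^{-1/4}\beta_j^\nu$, where $\beta_j$ is the maximum of $\frac14(1-r^2)^{j/2}(1+r)^2$ on $[0,2^{-1/2}]$. For $j=0,1,2$ the maximum is attained at $r=2^{-1/2},\frac23,\frac12$ respectively, and
\[
\beta_0=\frac{3+2\sqrt2}8\,,\qquad\beta_1=\frac{25\sqrt5}{108}\,,\qquad\beta_2=\frac{27}{64}\,.
\]
Each $\nu\beta_j^\nu$ decreases for $\nu\geq9$. Evaluating at $\nu=9$ gives
\begin{equation}\label{QBound}
Q\,\leq\,\frac1{1-z}\min\Big\{0.44\,,\ \frac{0.0202}z\,,\ \frac{0.00321}{z^2}\Big\}\,.
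\end{equation}
In addition, $Q$ is nonincreasing in $z$ for fixed $\nu$. Indeed, with $\bar u=1-u$, it is $\nu$ times the product of $h(\bar u)/\bar u$ and $\bar u/\big(1-(1-\bar u)^{\nu/2}\big)$, and both factors are nondecreasing in $\bar u$.

\medskip
We now verify~\eqref{Goal} on four ranges of $z$.

\smallskip\noindent\textit{Case $z\geq\frac15$.} By~\eqref{PLarge} and $z\tau\leq e^{-1}<0.368$,
\[
(1+z)\Big(\frac{3z-1}5+2zP+0.069\Big)\,\leq\,-1.28z^2+0.815z-0.131\,<\,0\,,
\]
because the discriminant is negative. On $[\frac15,\frac23]$, \eqref{QBound} gives $2zQ\leq0.0402$. For $z\geq\frac23$, monotonicity and~\eqref{QBound} at $z=\frac23$ give $2zQ\leq0.0434$. Monotonicity and~\eqref{QBound} at $z=\frac15$ give $V\leq0.5004$, so the last term of $R$ is at most $0.0223$. Hence $R\leq-0.069+0.0434+0.0223<-0.003$.

\smallskip\noindent\textit{Case $e^{-2}\leq z\leq\frac15$.} Here $P\leq0$, so
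\[
R\,\leq\,\frac{3z-1}5+\frac{0.00642}{z(1-z)}+\frac19\Big(0.4+\frac{0.00321}{z^2(1-z)}\Big)^2\,.
\]
The right side is convex in $z$. It is less than $-0.023$ at $z=e^{-2}$ and less than $-0.012$ at $z=\frac15$.

\smallskip\noindent\textit{Case $\frac1{20}\leq z\leq e^{-2}$.} By~\eqref{PSmall} and~\eqref{QBound},
\[
R\,\leq\,0.72z-0.2+\frac{0.0404}{1-z}+\frac19\Big(0.46+\frac{0.0202}{z(1-z)}\Big)^2\,.
\]
This is again convex. It is less than $-0.034$ at $z=\frac1{20}$ and less than $-0.011$ at $z=e^{-2}$.

\smallskip\noindent\textit{Case $z\leq\frac1{20}$.} Here $P\leq0.06$ and $Q\leq0.47$, so $R\leq-0.17+0.053+0.93^2/9<-0.02$.
\end{proof}

\begin{corollary}\label{CorGrowth}
For every $d\geq2$, every positive even $A$ and every $n\geq0$, we have $\mu_n\geq2+n/4000$.
\end{corollary}

\begin{proof}
We show that $F_n^2\leq G_{\nu_n}$ on $[0,1]$ for $n\geq1$, where $\nu_n:=9+(n-1)/1000$. Since $x^{qA}\leq x^4$, Lemma~\ref{LemStar} gives $F_1\leq K_{4,4}=(3+24x^2+8x^4)/35$. Now
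\[
K_{4,4}^2=\frac{9+144x^2+624x^4+384x^6+64x^8}{1225}\,,\qquad B_9=\frac{1+36x^2+126x^4+84x^6+9x^8}{256}\,.
\]
The partial sums of the coefficients of $K_{4,4}^2$ are $\frac9{1225},\frac{153}{1225},\frac{777}{1225},\frac{1161}{1225},1$. Those of $G_9$ are at least $\frac1{45},\frac{37}{256},\frac{163}{256},\frac{247}{256},1$, and so dominate them term by term. Thus $F_1^2\leq G_9$.

If $F_n^2\leq G_{\nu_n}$, then also $F_n^q\leq G_{\nu_n}$. Lemmas~\ref{LemStar} and~\ref{LemSuper} then give $F_{n+1}^2\leq(G_{\nu_n}*G_{\nu_n})^2\leq G_{\nu_{n+1}}$, which completes the induction. Comparing derivatives at $x=1$ yields $2\mu_n\geq\nu_n/2-1/10$, and the result follows.
\end{proof}

\section{The limit theorem}\label{SecLimit}

In this section $d\geq2$ is arbitrary. We first collect bounds on the moments of $X_n$ and a description of the cumulants of $\Gamma_{a,b}$.

\subsection{Moments and conditional cumulants}

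The following lemma and its proof are due to Lefevere and Madrid~\cite[Theorem 4.5 and Proposition 4.9]{LM}. They work with $d\geq3$ and remark that the bound also holds for $d=2$. We include the argument since that case is essential here.

\begin{lemma}\label{LemLM}
For all $n\geq0$ and $t\in\R$,
\begin{equation}\label{ExpBound}
t\mu_n\,\leq\,\log\E\big[e^{tX_n}\big]\,\leq\,\frac{\mu_n}2\big(e^{2t}-1\big)\,.
\end{equation}
In particular, $\E|X_n-\mu_n|^p=O(\mu_n^{p/2})$ for every $p\geq1$.
\end{lemma}

\begin{proof}
We show by induction that, for every nondecreasing $\varphi$,
\begin{equation}\label{SizeBias}
\E[X_n\varphi(X_n)]\,\leq\,\mu_n\,\E[\varphi(X_n+2)]\,.
\end{equation}
This is clear for $n=0$. If it holds for $X_n$, then it holds for the sums $a$ and $b$ in~\eqref{Rec}, by conditioning on all summands but one. Chebyshev's association inequality under the size-biased law of $a$ then gives
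\begin{equation}\label{Tilt}
\E[ar^{a-1}\varphi(a)]\,\leq\,\E[ar^{a-1}]\,\E[\varphi(a+2)]\qquad\text{for }0<r\leq1\,.
\end{equation}

For fixed even $a,b\geq2$, marking a left--right pair shows that
\[
\E[\Gamma_{a,b}\varphi(\Gamma_{a,b})]=\frac{ab}{S-1}\Phi(a,b)\,,\qquad\text{where}\quad\Phi(a,b):=\E[\varphi(1+\Gamma_{a-1,b-1})]\,.
\]
Deleting two prescribed points from a uniform matching and joining their partners, if any remain, leaves a uniform matching. The number of left--right pairs drops by $0$ or $2$ if the points are on the same side, and changes by $\pm1$ otherwise. Hence $\Phi$ is nondecreasing in each variable, and $\Phi(a+2,b+2)\leq\E[\varphi(\Gamma_{a,b}+2)]$ for even $a,b\geq0$. Returning to random $a,b$ and applying~\eqref{Tilt} twice,
\[
\E[X_{n+1}\varphi(X_{n+1})]=\int_0^1\E\big[ar^{a-1}\,br^{b-1}\,\Phi(a,b)\big]dr\,\leq\,\mu_{n+1}\E[\Phi(a+2,b+2)]\,.
\]
This proves~\eqref{SizeBias} for $n+1$.

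Taking $\varphi(x)=te^{tx}$ shows that the derivative of $\log\E[e^{tX_n}]$ is at most $\mu_ne^{2t}$ for $t>0$ and at least $\mu_ne^{2t}$ for $t<0$. Integration gives the upper bound in~\eqref{ExpBound}, and the lower bound is Jensen's inequality. The moment bounds follow by taking $t=\pm\mu_n^{-1/2}$, since $\mu_n\geq2$ by Corollary~\ref{CorGrowth}.
\end{proof}

Let $k_j(a,b)$ be the $j^{th}$ cumulant of $\Gamma_{a,b}$, and define
\[
\gamma(t)\,:=\,\frac12\log\frac{1+e^t}2\,=\,\sum_{j\geq1}\gamma_j\frac{t^j}{j!}\,,\qquad\text{so that}\quad\gamma_1=\frac14\,.
\]

\begin{lemma}\label{LemCond}
For even $a,b\geq0$,
\begin{equation}\label{K12}
k_1=\frac{ab}{S-1}\qquad\text{and}\qquad k_2=\frac{2k_1(k_1-1)}{S-3}\,.
\end{equation}
For each $j\geq1$ there is a rational function $f_j(Y,Z,\varepsilon)$, analytic near the origin and even in $Z$, such that $f_j(Y,0,0)=\gamma_j(1+Y)$ and, for every $N>0$,
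\[
k_j(a,b)\,=\,Nf_j\Big(\frac{S-N}N,\frac DN,\frac1N\Big)\,.
\]
\end{lemma}

\begin{proof}
The probabilities $p_\ell$ in~\eqref{Kernel} satisfy $(\ell+1)(\ell+2)p_{\ell+2}=(a-\ell)(b-\ell)p_\ell$. Hence $K=K_{a,b}$ solves $(1-x^2)K''+(S-1)xK'=abK$. The function $M(t):=\frac d{dt}\log K(e^t)=\sum_{j\geq0}k_{j+1}t^j/j!$ therefore satisfies
\[
(e^{-2t}-1)(M'+M^2-M)+(S-1)M\,=\,ab\,.
\]
The coefficients of $1$ and $t$ give~\eqref{K12}, which are formulas from~\cite{LT}. Setting $m=M/N$, $Y=(S-N)/N$, $Z=D/N$ and $\varepsilon=1/N$, the equation becomes
\[
(e^{-2t}-1)\big(m^2+\varepsilon(m'-m)\big)+(1+Y-\varepsilon)m\,=\,\tfrac14\big((1+Y)^2-Z^2\big)\,.
\]
Write $m=\sum_{j\geq0}f_{j+1}t^j/j!$. The coefficient of $t^j$ expresses $\big(1+Y-(2j+1)\varepsilon\big)f_{j+1}$ as a polynomial in $Y,Z^2,\varepsilon,f_1,\dots,f_j$. The prefactor is nonzero because $S$ is even. This determines the $f_j$ as rational functions that are analytic near the origin and even in $Z$. When $Z=\varepsilon=0$, the equation is solved by $m=\frac{1+Y}{2(1+e^{-t})}=(1+Y)\gamma'(t)$.
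\end{proof}

\subsection{Proof of Theorem~\ref{ThmCLT}}

Lemma~\ref{LemLM} gives $\kappa_r(n)=O(\mu_n^{r/2})$, whereas we need $O(\mu_n)$. We will gain half a power at a time, for all $r$ at once. For an integer $s\geq0$, consider the statement
\begin{equation}\tag{H$_s$}
\kappa_r(n)\,=\,O\big(\mu_n+\mu_n^{(r-s)/2}\big)\qquad\text{for every }r\geq1\,.
\end{equation}
Define $b_{r,p}:=\sum_\pi\prod_{I\in\pi}\gamma_{|I|}$, where $\pi$ runs over the partitions of $\{1,\dots,r\}$ into $p$ parts. Note that $b_{r,r}=4^{-r}$.

\begin{lemma}\label{LemCum}
If \textup{(H$_s$)} holds, then for every $r\geq1$
\begin{equation}\label{CumRec}
\kappa_r(n+1)\,=\,2q\sum_{p=1}^rb_{r,p}\,\kappa_p(n)+O\big(1+\mu_n^{(r-s-1)/2}\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $a,b$ be the random sums in~\eqref{Rec}, and put $N:=\E S=2q\mu_n$, $Y:=(S-N)/N$, $Z:=D/N$ and $\varepsilon:=1/N$. By Corollary~\ref{CorGrowth}, $N\to\infty$. Writing $\kappa(\cdots)$ for a joint cumulant, the law of total cumulance~\cite{Brillinger} states that
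\begin{equation}\label{Total}
\kappa_r(n+1)\,=\,\sum_\pi\kappa\big(k_{|I|}(a,b):I\in\pi\big)\,,
\end{equation}
where $\pi$ runs over all partitions of $\{1,\dots,r\}$.

By Lemma~\ref{LemLM}, $Y$ and $Z$ are $O(N^{-1/2})$ in every $L^p$. In particular, the probability that $(Y,Z)$ leaves a fixed neighborhood of the origin decays faster than any power of $N$, and on that event we can use $|k_j|\leq C_jS^j$. It follows that, in every $L^p$, the variable $k_j$ is $O(N)$ and differs by $O(N^{1-r})$ from $N$ times the Taylor polynomial of $f_j$ of degree $2r$. Substituting these polynomials changes~\eqref{Total} by $O(1)$.

By Lemma~\ref{LemCond}, the Taylor polynomial of $f_j$ is $\gamma_j(1+Y)$ plus a linear combination of monomials $Y^iZ^{2k}\varepsilon^l$ with $k+l\geq1$. We call these monomials \textit{exceptional}. Expand~\eqref{Total} by multilinearity. Since $N(1+Y)=S$ has $p^{th}$ cumulant $2q\kappa_p(n)$, the terms without exceptional monomials add up to the sum in~\eqref{CumRec}. It remains to show that
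\begin{equation}\label{Exceptional}
N^p\,\kappa(M_1,\dots,M_p)\,=\,O\big(1+N^{(p-s-1)/2}\big)
\end{equation}
when $p\leq r$, the $M_i$ are monomials that are even in $Z$, and at least one of them is exceptional.

For $p=1$ this follows from the moment bounds. For $p\geq2$ we may assume that every $M_i$ contains a factor $Y$ or $Z$, as otherwise the cumulant vanishes. Call these factors \textit{legs}, and let $\mathsf e\geq p$ be their total number. A partition of the legs into $\mathsf b$ blocks defines a bipartite multigraph: its vertices are the $p$ monomials and the $\mathsf b$ blocks, and its edges are the legs. By the Leonov--Shiryaev formula~\cite{LS}, $\kappa(M_1,\dots,M_p)$ is the product of the factors $\varepsilon$ times the sum, over partitions whose multigraph is connected, of the product of the joint cumulants of the blocks.

The cumulant of a block vanishes if the block has one leg or an odd number of $Z$-legs. Otherwise a block of $j$ legs has cumulant
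\[
2q\kappa_j(n)N^{-j}\,=\,O\big(N^{1-j}+N^{-(j+s)/2}\big)
\]
by (H$_s$). Both powers on the right are at most $N^{-j/2}$, so the product over the blocks is
\begin{equation}\label{Blocks}
O\big(N^{\mathsf b-\mathsf e}+N^{-(\mathsf e+s)/2}\big)\,.
\end{equation}
Connectedness gives $\mathsf e\geq p+\mathsf b-1$. If some $M_i$ contains $\varepsilon$, then~\eqref{Blocks} and the extra factor $1/N$ imply~\eqref{Exceptional}. If not, then some $M_i$ contains $Z^2$, and so $\mathsf e\geq p+1$. In that case the $Z$-legs of any nonvanishing term form a nonempty subgraph in which every degree is even. The multigraph therefore has a cycle, so $\mathsf e\geq p+\mathsf b$, and~\eqref{Blocks} again implies~\eqref{Exceptional}.
\end{proof}

In~\eqref{CumRec} the highest cumulant enters with a contracting coefficient. We exploit this by induction, as is done for moments on the diamond lattice in~\cite[Section 3.1]{AC}.

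\begin{proof}[Proof of Theorem~\ref{ThmCLT}]
Put $\rho:=q/2\geq1$. Statement (H$_0$) holds by Lemma~\ref{LemLM}, so~\eqref{CumRec} with $r=1$ gives
\begin{equation}\label{MeanRough}
\mu_{n+1}\,=\,\rho\mu_n+O(1)\,.
\end{equation}
In particular $\mu_{n+1}/\mu_n\to\rho$. Assume (H$_s$), fix $r\geq2$, and let $\omega:=\max\{1,(r-s-1)/2\}$. The terms with $p<r$ in~\eqref{CumRec} are $O(\mu_n^\omega)$, and $2qb_{r,r}=4^{1-r}\rho$. Hence
\[
\frac{|\kappa_r(n+1)|}{\mu_{n+1}^\omega}\,\leq\,\big(4^{1-r}+o(1)\big)\frac{|\kappa_r(n)|}{\mu_n^\omega}+O(1)\,.
\]
This proves (H$_{s+1}$). Thus (H$_s$) holds for all $s$, and the error in~\eqref{CumRec} is $O(1)$.

If $e^t=\cos\theta$, then $e^{\gamma(t)}=\cos(\theta/2)$. Thus $\Lambda=4\Lambda\circ\gamma$, as observed in~\cite{LM}, and Fa\`a di Bruno's formula gives $c_r=4\sum_pb_{r,p}c_p$. By~\eqref{CumRec} and~\eqref{MeanRough}, the differences $\Delta_r(n):=\kappa_r(n)-c_r\mu_n$ satisfy $\Delta_1=0$ and
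\[
\Delta_r(n+1)\,=\,4^{1-r}\rho\,\Delta_r(n)+2q\sum_{p<r}b_{r,p}\Delta_p(n)+O(1)\,.
\]
Induction on $r$ shows that $\Delta_r(n)/\mu_n\to0$, and that $\Delta_r(n)=O(1)$ when $\rho=1$. This is (i).

Since $\mu_n\to\infty$, the cumulants of $(X_n-\mu_n)/\sqrt{\mu_n}$ converge to those of $\mathcal N(0,2/3)$. The method of moments gives (ii).
\end{proof}

\section{Mean and variance analysis in the marginal dimension}\label{SecVariance}

From now on $d=2$. Let $\Delta_n:=v_n-\frac23\mu_n$, which is bounded by Theorem~\ref{ThmCLT}. Once the higher cumulants are known, the pair $(\mu_n,\Delta_n)$ obeys a closed recursion to the order that we need.

\begin{lemma}\label{LemTwo}
As $n\to\infty$,
\begin{align}
\mu_{n+1}\,&=\,\mu_n+\frac1{12}+\Big(\frac7{180}-\Delta_n\Big)\frac1{4\mu_n}+O\Big(\frac1{\mu_n^2}\Big)\,,\label{MuRec}\\
\Delta_{n+1}\,&=\,\frac14\Delta_n-\frac7{360}+O\Big(\frac1{\mu_n}\Big)\,.\label{DeltaRec}
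\end{align}
\end{lemma}

\begin{proof}
We abbreviate $\mu=\mu_n$, $v=v_n$, $\Delta=\Delta_n$ and $\kappa_r=\kappa_r(n)$. Define
\[
W\,:=\,\frac{D^2-1}{S-1}\qquad\text{and}\qquad T\,:=\,\E W\,.
\]
Then~\eqref{K12} can be written as
\begin{equation}\label{KW}
k_1=\frac{S+1-W}4\qquad\text{and}\qquad k_2=\frac{k_1}2-\frac W8+\frac{W(W-4)}{8(S-3)}\,.
\end{equation}
The variable $S$ is even, and $\PP(S<2\mu)$ decays faster than any power of $\mu$. Hence $1/(S-1)$ and $1/(S-3)$ are $O(1/\mu)$, and $W$ is $O(1)$, in every $L^p$.

Put $\zeta:=S-4\mu$ and $m:=4\mu-1$, so that
\[
\frac1{S-1}\,=\,\frac1m-\frac\zeta{m^2}+\frac{\zeta^2}{m^3}-\frac{\zeta^3}{m^4}+\frac{\zeta^4}{m^4(S-1)}\,.
\]
The variables $D$ and $\zeta$ are centered and uncorrelated, and all of their joint cumulants are $O(\mu)$ by Theorem~\ref{ThmCLT}. Therefore
\[
\E[D^2]=4v\,,\quad\E[(D^2-1)\zeta]=4\kappa_3\,,\quad\E[(D^2-1)\zeta^2]=16v^2+O(\mu)\,,\quad\E[(D^2-1)\zeta^3]=O(\mu^2)\,.
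\]
Using $v=\frac23\mu+\Delta$ and $\kappa_3=\frac4{15}\mu+O(1)$, we find
\begin{align}
T\,&=\,\frac{4v-1}{4\mu-1}-\frac{\kappa_3}{4\mu^2}+\frac{v^2}{4\mu^3}+O(\mu^{-2})\nonumber\\
&=\,\frac23+\Big(\Delta-\frac1{12}-\frac1{15}+\frac19\Big)\frac1\mu+O(\mu^{-2})\,=\,\frac23+\Big(\Delta-\frac7{180}\Big)\frac1\mu+O(\mu^{-2})\,.\label{TExp}
\end{align}
Since $\mu_{n+1}=\E k_1=\mu+(1-T)/4$, this proves~\eqref{MuRec}.

In the same way, $\E[(D^2-1)^2]=48v^2+O(\mu)$ and $\E[(D^2-1)^2\zeta]=O(\mu^2)$. Thus $\E W^2=\frac43+O(1/\mu)$ and $\Var W=\frac89+O(1/\mu)$. The identity $(S-1)W=D^2-1$ gives the exact formula $\operatorname{Cov}(S,W)=4v-1-(4\mu-1)T$. By~\eqref{KW},
\begin{align*}
v_{n+1}\,=\,\E k_2+\Var k_1\,&=\,\frac{\mu_{n+1}}2-\frac T8+\frac{4v-2\operatorname{Cov}(S,W)+\Var W}{16}+O(\mu^{-1})\\
&=\,\frac{\mu_{n+1}}2-\frac v4+\frac{\mu T}2+\frac18-\frac T4+\frac1{18}+O(\mu^{-1})\,.
\end{align*}
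Subtract $\frac23\mu_{n+1}$ and insert~\eqref{MuRec} and~\eqref{TExp}. The terms proportional to $\mu$ cancel, leaving
\[
\Delta_{n+1}\,=\,-\frac\Delta4+\frac12\Big(\Delta-\frac7{180}\Big)+\Big(-\frac1{72}+\frac18-\frac16+\frac1{18}\Big)+O(\mu^{-1})\,.
\]
The last bracket is zero, which gives~\eqref{DeltaRec}.
\end{proof}

The logarithmic term comes from summing the first correction to the marginal drift, as in~\cite[Lemma 2.1]{AC}.

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
By Corollary~\ref{CorGrowth} we have $1/\mu_n=O(1/n)$. Iterating~\eqref{DeltaRec} then gives $\Delta_n=-\frac7{270}+O(1/n)$, which is the statement about $v_n$. Substituting this into~\eqref{MuRec},
\[
\mu_{n+1}-\mu_n\,=\,\frac1{12}+\frac7{432\,\mu_n}+O\Big(\frac1{n^2}\Big)\,.
\]
A first summation shows that $\mu_n=n/12+O(\log n)$, and hence that $1/\mu_n=12/n+O(n^{-2}\log n)$. Therefore
\[
\mu_{n+1}-\mu_n\,=\,\frac1{12}+\frac7{36n}+O\Big(\frac{\log n}{n^2}\Big)\,.
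\]
The errors are summable with tail $O(n^{-1}\log n)$, so a second summation completes the proof.
\end{proof}

\section{Large deviations}\label{SecLD}

We follow the strategy of~\cite{LM}, which is to improve the two bounds in~\eqref{ExpBound} by repeatedly halving an angle. The one-step estimates come from writing~\eqref{Wick} in polar coordinates. If $\langle\cdot\rangle$ denotes the average over $\phi\in[0,2\pi]$, then for even $a,b$
\begin{equation}\label{Polar}
K_{a,b}(\cos\theta)\,=\,\frac{\big\langle\cos^a\phi\,\cos^b(\theta-\phi)\big\rangle}{\langle\cos^S\phi\rangle}\,,\qquad\text{where}\quad\frac1{S+1}\leq\langle\cos^S\phi\rangle=2^{-S}\binom S{S/2}\leq1\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmLD}]
Recall that $\mu_n\sim n/12$ and that $\PP(X_n=0)=F_n(\cos\frac\pi2)$. Since $\Lambda$ is finite and differentiable on $\R$, the G\"artner--Ellis theorem reduces the proof to the following limits:
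\begin{enumerate}[I)]
\item $\mu_n^{-1}\log F_n(\cos\theta)\to-\theta^2/2$ for $0<\theta\leq\pi/2$,
\item $\mu_n^{-1}\log F_n(\cosh r)\to r^2/2$ for $r>0$.
\end{enumerate}

For (I), let $I_n(\theta):=\big\langle F_n(\cos\phi)^2F_n(\cos(\theta-\phi))^2\big\rangle$. We have $S+1\leq(a+1)(b+1)$, and Chebyshev's association inequality gives $\E[(a+1)x^a]\leq(1+2\mu_n)\E[x^a]$ for $|x|\leq1$. Averaging~\eqref{Polar} over $a$ and $b$ therefore yields
\begin{equation}\label{Sandwich}
I_n(\theta)\,\leq\,F_{n+1}(\cos\theta)\,\leq\,(1+2\mu_n)^2I_n(\theta)\,.
\end{equation}
Define $\psi_n(\theta):=-\log F_n(\cos\theta)$, which is nondecreasing on $[0,\frac\pi2]$. On this interval~\eqref{ExpBound} reads
\begin{equation}\label{PsiBounds}
\tfrac12\mu_n\sin^2\theta\,\leq\,\psi_n(\theta)\,\leq\,-\mu_n\log\cos\theta\,.
\end{equation}

Fix $\lambda\in(\frac12,1)$. Restricting the average in $I_n$ to $\phi\in[(1-\lambda)\theta,\lambda\theta]$ gives $\psi_{n+1}(\theta)\leq4\psi_n(\lambda\theta)+O(1)$. After $j$ iterations, \eqref{PsiBounds} implies
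\[
\limsup_{n\to\infty}\psi_n(\theta)/\mu_n\,\leq\,-4^j\log\cos(\lambda^j\theta)\,.
\]
The right side tends to $\theta^2/2$ when we let $\lambda\searrow\frac12$ and then $j\to\infty$.

For the opposite bound, note that the distances from $\phi$ and $\theta-\phi$ to $\pi\mathbb Z$ add up to at least $\theta$. Hence~\eqref{Sandwich} gives
\begin{equation}\label{InfConv}
\psi_{n+1}(\theta)\,\geq\,2\min_{0\leq\phi\leq\theta}\big[\psi_n(\phi)+\psi_n(\theta-\phi)\big]-2\log(1+2\mu_n)\,.
\end{equation}
Fix $\theta_0\in(0,\frac\pi2)$ and let $c:=(\sin\theta_0/\theta_0)^2$. By~\eqref{PsiBounds}, the estimate
\begin{equation}\label{Profile}
\psi_n(\theta)/\mu_n\,\geq\,\tfrac c2\min(\theta,\vartheta)^2-o(1)\qquad\text{uniformly in }\theta\in[0,\tfrac\pi2]
\end{equation}
holds with $\vartheta=\theta_0$. Now $2\min(\phi,\vartheta)^2+2\min(\theta-\phi,\vartheta)^2\geq\min(\theta^2,2\vartheta^2)$. So if~\eqref{Profile} holds for some $\vartheta$, then by~\eqref{InfConv} it holds for $\sqrt2\,\vartheta$ with the same $c$. After finitely many steps $\vartheta\geq\frac\pi2$. Letting $\theta_0\searrow0$ completes the proof of (I).

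\medskip
For (II), let $p_a(m)$ be the probability that a simple random walk is at $m$ after $a$ steps. The numerator in~\eqref{Polar} equals $\sum_mp_a(m)p_b(m)e^{im\theta}$. Continuing analytically to $i\theta=r$,
\begin{equation}\label{Hyper}
\sum_mp_a(m)p_b(m)e^{mr}\,\leq\,K_{a,b}(\cosh r)\,\leq\,(S+1)\sum_mp_a(m)p_b(m)e^{mr}\,\leq\,(S+1)\cosh^S(r/2)\,.
\end{equation}
For $\lambda>\frac12$ the right side is at most $C\cosh^S(\lambda r)$ with $C=C(\lambda,r)$. Thus $F_{n+1}(\cosh r)\leq CF_n(\cosh\lambda r)^4$.

In the other direction, put $y_m:=\E[p_a(m)]e^{mr/2}$ with $a$ as in~\eqref{Rec}. Then $\sum_my_m=F_n(\cosh\frac r2)^2\geq1$. By~\eqref{ExpBound}, $\sum_my_me^{|m|}\leq2F_n(\cosh(\frac r2+1))^2\leq e^{C'\mu_n}$ for some $C'=C'(r)$. So the indices with $|m|\leq C'\mu_n+1$ carry at least half of $\sum_my_m$. By~\eqref{Hyper} and the Cauchy--Schwarz inequality,
\[
F_{n+1}(\cosh r)\,\geq\,\sum_my_m^2\,\geq\,\frac{F_n(\cosh\frac r2)^4}{4(2C'\mu_n+3)}\,.
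\]
Iterate both estimates $j$ times and apply~\eqref{ExpBound}. This shows that every limit point of $\mu_n^{-1}\log F_n(\cosh r)$ lies between $4^j\log\cosh(2^{-j}r)$ and $\frac124^j\sinh^2(\lambda^jr)$. Letting $\lambda\searrow\frac12$ and then $j\to\infty$ gives (II).
\end{proof}

\end{document}
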